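\documentclass[10pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Strongly regular graphs on $9^jw^2$ vertices:\\[2pt]
two infinite families for every $w$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct strongly regular graphs of negative Latin square type on $9n^2$
vertices, of valencies $n(3n+1)$ and $(n-1)(3n+1)$, for $n=3^jw$, where $w$ is
any positive integer and $j$ is sufficiently large. Earlier infinite families
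have $w=1$ or $w=4$. Each parameter set is realised by at least
$(n^2)!/n^{O(\log n)}$ pairwise non-isomorphic graphs. We also obtain a graph
with parameters $(324,114,36,42)$, and show that the existence theorem becomes
false when $3$ is replaced by $5$.
\end{abstract}

\section{Introduction}

For $n\ge2$ and $\eps\in\{0,1\}$, the parameter set
\[
 \PP_\eps(n)=\bigl(9n^2,\ (n-\eps)(3n+1),\ (n-\eps)^2-3\eps,\
 (n-\eps)(n-\eps+1)\bigr)
\]
is of negative Latin square type. Quadratic forms realise it when $n$ is a
power of $3$, and graphs are known for $\PP_0(2)$, $\PP_1(4)$~\cite{bvm} and
$\PP_0(4)$~\cite{brady}. From the last two, Golubyatnikov~\cite{gol} recently
obtained both parameter sets for $n=4\cdot3^j$, with at least $9!$ graphs for
$n=12$. We know of no other values of $n$.

We realise both parameter sets for $n=3^jw$, for \emph{every} $w\ge1$ and all
$j\ge j_0(w)$ (Theorem~\ref{thm:main}). This is an analogue of Seberry's
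theorem on Hadamard matrices of order $2^jw$~\cite{seberry}.
Theorem~\ref{thm:count} bounds the number of isomorphism classes from below.
We obtain no useful bound on $j_0(w)$, and existence for all large $n$ remains
open. For $w=2$ and $\eps=0$, Section~\ref{sec:small} covers every $j$.

The graphs come from a symmetric matrix of cube roots of unity. We assemble it
from sparse matrices along a decomposition of a complete graph. This adapts
the method of Wallis~\cite{wallis}, Fon-Der-Flaass~\cite{fdf} and
Muzychuk~\cite{muz}, who glue affine designs along the lines of a geometry.
Most of the work lies in finding a suitable sparse matrix for each prime
divisor of $w$.

A \emph{strongly regular graph} with parameters $(v,k,\lambda,\mu)$ is a
simple graph of order $v$, neither complete nor edgeless, whose adjacency
matrix satisfies $A^2=kI+\lambda A+\mu(J-I-A)$. Here $J$ is the all-one
matrix. Put
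\[
 \omega=e^{2\pi i/3},\qquad \Omega=\{1,\omega,\omega^2\},\qquad
 \theta=1+2\omega=\sqrt{-3},\qquad \Theta=\{\pm\theta^k:k\in\Z\}.
\]
A vector or matrix is \emph{flat} if its nonzero entries lie in one coset of
$\Omega$ in $\CC^\times$. It has \emph{level} $c$ if they lie in
$c^{-1}\Theta\Omega$. We write $R$ for the permutation matrix of a $3$-cycle
and $[\mathcal A]$ for the indicator of a condition $\mathcal A$.

\section{The construction}\label{sec:construction}

Let $\sigma$ be a permutation of a finite set $X$ with $\sigma^2=1$. Its orbits
are \emph{fixed points} and \emph{pairs}. An $X\times X$ matrix $H$ over
$\Omega\cup\{0\}$ is a \emph{pattern with multiplier} $\kappa\in\CC^\times$ if
the following hold.
\begin{itemize}
\item[(P1)] The matrix $H/\kappa$ is unitary and its cube is $I$.
\item[(P2)] $H_{xy}=H_{\sigma y,\sigma x}$ for all $x,y$.
\item[(P3)] For distinct orbits $o,o'$, the block $o\times o'$ has at most one
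 nonzero entry. The block $o\times o$ is $(1)$ for a fixed point and zero for
 a pair.
\end{itemize}
The pattern has \emph{type} $(N,\varphi)$ if there are $N$ fixed points and
$\varphi$ pairs. Its \emph{graph} has the orbits as vertices, distinct orbits
being adjacent when their block is nonzero. Every row of $H$ has $|\kappa|^2$
nonzero entries, so fixed points have valency $|\kappa|^2-1$ and pairs have
valency $2|\kappa|^2$. A pattern is \emph{complete} if $\sigma=1$ and no entry
is zero. Its order is then $|\kappa|^2$.

The matrices $H_\pm=(\omega^{\pm(x-y)^2})_{x,y\in\F_3}$ are complete patterns
with multipliers $\pm\theta$, since $H_+$ has eigenvalues $\theta$ and
$\omega^2\theta$. We use three operations.
\begin{itemize}
\item[(O1)] A direct sum of patterns with the same multiplier is a pattern.
\item[(O2)] The Kronecker product of a pattern and a complete pattern is a
 pattern, and the multipliers multiply (compare the product construction
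 in~\cite{pds}).
\item[(O3)] If a matrix $H$ of order $g$ over $\Omega\cup\{0\}$ satisfies (P1)
 and $H_{xy}H_{yx}=0$ for all $x,y$, then $H\oplus H^\tp$, with $\sigma$
 exchanging the summands, is a pattern of type $(0,g)$.
\end{itemize}

We also need an extension of Wilson's decomposition theorem, due to Barber,
K\"uhn, Lo and Osthus \cite[Theorem~1.2]{bklo}. For an $r$-regular graph $F$
with $r\ge1$, it gives $\eta>0$ and $t_0$ with the following property. If a
graph has $t\ge t_0$ vertices, all its valencies are multiples of $r$ and at
least $(1-\eta)t$, and its number of edges is a multiple of that of $F$, then
its edges can be partitioned into copies of $F$.

\begin{theorem}\label{thm:glue}
Suppose that there are patterns of types $(N,\varphi)$ and $(0,g)$ with the
same multiplier $\kappa$, where $N,g\ge1$. If $N\mid3^a|\kappa|^2$ and
$g\mid3^a\varphi$ for some $a$, then there is a complete pattern with
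multiplier $3^d\kappa$ for some $d$.
\end{theorem}

\begin{proof}
Let $F_0,F_1$ be the graphs of the two patterns. Put $K=|\kappa|^2$, $Q=3^d$,
$t=KQ$ and $r=t/N$. Take $d$ large and such that $Q-1$ is divisible by the
part of $2g$ prime to $3$. Then $r$ is an integer, and $g$ divides both
$r\varphi$ and $t(Q-1)/2$.

Let $X_0$ be the set of fixed points of the first pattern, and choose
$x_0\in X_0$. In the complete graph on $X_0\times\Z_r$, place a copy of $F_0$
for each $i\in\Z_r$ by sending $x\in X_0$ to $(x,i)$ and the $k$th pair to
$(x_0,i+3^k)$. The differences $\pm3^k$ and $3^k-3^{k'}$, $k\ne k'$, are
distinct and nonzero modulo $r$, so these copies are edge-disjoint. Every
vertex is a fixed point in exactly one copy. If it is a pair in $c\le\varphi$
copies, then it lies on
\[
 (t-1)-(K-1)-2Kc=2K\bigl((Q-1)/2-c\bigr)
\]
unused edges. There are $K(t(Q-1)/2-r\varphi)$ unused edges in all. Since
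$F_1$ is $2K$-regular with $Kg$ edges, they can be partitioned into copies of
$F_1$. Every vertex is now a pair in exactly $(Q-1)/2$ copies of $F_0$ or
$F_1$.

Let $\widehat H$ be the direct sum of the patterns belonging to all the
copies. Over each vertex $p$ lie one fixed point and $(Q-1)/2$ pairs. Label
these $Q$ indices $(p,\zeta)$, $\zeta\in\F_3^d$, so that
$\sigma(p,\zeta)=(p,-\zeta)$. For $s,s'\in\F_3^d$ define
\[
 H_{(p,s),(p',s')}=\sum_{\zeta,\zeta'}
 \widehat H_{(p,\zeta),(p',\zeta')}\,\omega^{s\cdot\zeta-s'\cdot\zeta'} .
\]
By (P3), the sum has exactly one nonzero term. For $p\ne p'$ it comes from the
copy containing the edge $pp'$, and for $p=p'$ it equals $1$. By (P2), $H$ is
symmetric. Finally, $H$ is unitarily similar to $Q\widehat H$.
\end{proof}

\section{A criterion for strong regularity}

\begin{lemma}\label{lem:criterion}
Let $H$ be a complete pattern with multiplier $-3n$, where $n\ge2$ is an
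integer. For $c\in\F_3$, let $\Gamma_c$ join distinct $x,y$ when
$H_{xy}=\omega^c$. Then $\Gamma_0$ is strongly regular with parameters
$\PP_1(n)$, and $\Gamma_1,\Gamma_2$ are strongly regular with parameters
$\PP_0(n)$.
\end{lemma}

\begin{proof}
The matrix $U=-H/(3n)$ is symmetric and unitary with $U^3=I$, so
$U^2=\overline U$ and $H^2=-3n\overline H$. Since
$H_{xy}^2=\overline{H_{xy}}$, the diagonal of this identity shows that all row
sums of $H$ are $-3n$. With $\eps=[c=0]$, the adjacency matrix of $\Gamma_c$ is
\[
 \tfrac13\bigl(J+\omega^{-c}H+\omega^c\overline H\bigr)-\eps I
 =\tfrac13J-n\bigl(\omega^{-c}U+\omega^cU^{-1}\bigr)-\eps I .
\]
Its row sums are $k=(n-\eps)(3n+1)$. Orthogonally to the all-one vector, each
of its eigenvalues is $r=n-\eps$ or $s=-2n-\eps$. Hence $\Gamma_c$ is strongly
regular with $\mu=k+rs$ and $\lambda=\mu+r+s$, which gives $\PP_\eps(n)$.
\end{proof}

\section{Removing signs}

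For a quadratic form $A$ on $\F_3^d$, define a number and a matrix by
\[
 \gamma(A)=3^{-d}\sum_\zeta\omega^{A(\zeta)},\qquad
 (T_A)_{s,s'}=3^{-d}\sum_\zeta\omega^{A(\zeta)+\zeta\cdot(s-s')}
 \qquad(s,s'\in\F_3^d).
\]
Then $T_A$ is symmetric and unitary, $T_0=I$, and $T_AT_B=T_{A+B}$. Its
diagonal entries are $\gamma(A)$, and completing the square shows that all its
nonzero entries lie in $\gamma(A)\Omega$. The number $\gamma$ is multiplicative
on orthogonal sums. If $A$ is equivalent to
$\alpha_1\zeta_1^2+\dots+\alpha_r\zeta_r^2$ with $\alpha_i=\pm1$, then
$\gamma(A)=\alpha_1\cdots\alpha_r(-\theta)^{-r}$.

The idea of absorbing the signs of a matrix into quadratic Gauss sums comes
from work of Butson and of de Launey and Dawson; see~\cite{dld,sz}. We need a
version that respects $\sigma$ and also absorbs powers of $\theta$.

\begin{lemma}\label{lem:signs}
Let $\sigma$ be an involution of a finite set $X$ with at most one fixed point.
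Suppose that $E\subseteq X\times X$ and $c\colon E\to\Theta$ are invariant
under $(x,y)\mapsto(\sigma y,\sigma x)$. Assume that, for all orbits $o\ne o'$,
the set $E$ misses $o\times o$ and meets $o\times o'$ at most once. Then there
are quadratic forms $A_x$ on some $\F_3^d$, with $A_{\sigma x}=-A_x$, such that
$c(x,y)\gamma(A_x-A_y)$ is a constant $\gamma_0\in\Theta$ on $E$. Moreover,
$|\gamma_0|$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of functions $(x,y)\mapsto\gamma(A_x-A_y)$ on $E$
given by families with $A_{\sigma x}=-A_x$. Orthogonal sums show that
$\mathcal S$ is closed under products. Fix $(x,y)\in E$. We find in
$\mathcal S$ a constant $\theta^{-2e}$ with $e\ge1$, and two functions that
differ from it only at $(x,y)$ and $(\sigma y,\sigma x)$, by the factors $-1$
and $\pm\theta$, respectively. This suffices, because a constant multiple of
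$1/c$ takes values in $\{\pm\theta^k:k\ge0\}$.

Replacing $(x,y)$ by $(\sigma y,\sigma x)$ if necessary, assume
$\sigma x\ne x$. For $z\notin\{x,\sigma x\}$ choose distinct elements $a_z$ of
a finite field of characteristic $3$, with $a_{\sigma z}=-a_z$. Let
$a_x=-a_{\sigma x}$ generate an extension $\F_{3^e}$ of degree $|X|$ of that
field. The elements $1/(a_x-a_z)$ are linearly independent over $\F_3$, since a
relation would give a nonzero polynomial of degree less than $|X|$ with root
$a_x$. Let $\Tr$ be the trace from $\F_{3^e}$ to $\F_3$. For either
$\delta=\pm1$, we can therefore choose $\beta\ne0$ with
\[
 \Tr\bigl(\beta/(a_x-a_z)\bigr)=\delta\,[z=y]\qquad(z\notin\{x,\sigma x\}).
\]
Put $A_z(\zeta)=\Tr(a_z\zeta^2/\beta)$ for all $z\in X$. Differences of
distinct members of this family are nondegenerate, so the family $A\oplus A$
gives the constant $\theta^{-2e}$.

Define $A'$ by $A'_x=-A'_{\sigma x}=A_x-(\Tr\zeta)^2$ and $A'_z=A_z$ otherwise.
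Subtracting $(\Tr\zeta)^2$ from $\Tr(\alpha\zeta^2)$ multiplies its determinant
by $1-\Tr(1/\alpha)$, by the identity
$\det(M-vv^\tp)=(1-v^\tp M^{-1}v)\det M$. Every difference on $E$ that has
changed is of the form $\pm(A'_x-A_z)$, and $z=y$ occurs only at $(x,y)$ and
$(\sigma y,\sigma x)$. At these two positions the determinant changes sign if
$\delta=-1$, and the rank drops by one if $\delta=1$. Elsewhere the determinant
is unchanged. Thus $A\oplus A'$ gives the other two functions.
\end{proof}

We use a standard doubling for weighing matrices. Let $F_1,\dots,F_k$ be
square matrices such that all $F_i,F_i^*$ commute, and put
\begin{equation}\label{doubling}
 M_1=F_1,\qquad
 M_{i+1}=\begin{pmatrix}M_i&I\otimes F_{i+1}\\
 -I\otimes F_{i+1}^*&M_i^*\end{pmatrix}.
\end{equation}
By induction, $M_kM_k^*=M_k^*M_k=I\otimes\sum_iF_iF_i^*$. Each block of $M_k$
is $0$, $\pm F_i$ or $\pm F_i^*$, and the first block row consists of
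$F_1,\dots,F_k$ and zeros.

From now on, $\ell\ne3$ is a prime. Taking $k=\ell$ and $F_i=(1)$ gives a real
orthogonal matrix $V=M_\ell/\sqrt\ell$ of order $2^{\ell-1}$ and level
$\sqrt\ell$. Apply Lemma~\ref{lem:signs} to the signs of its nonzero entries,
with $X$ consisting of the rows, the columns, and a second copy of each. The
blocks $V_{xy}T_{A_x}T_{A_y}^{-1}$ then form a flat unitary matrix $W$ of level
$\sqrt\ell$. Its order $u$ is $2^{\ell-1}$ times a power of $3$.

\begin{lemma}\label{lem:free}
There are unitary matrices $W_0,W_1,W_2$ of order $\nu=3^bu$, for some $b$,
such that $W_k^*W_{k'}$ is flat of level $\ell$ for $k\ne k'$. There is a
pattern of type $(0,3\nu)$ with multiplier in $\ell\Theta$.
\end{lemma}

\begin{proof}
We argue as Wocjan and Beth~\cite{wb} do for nets. Take $3^b>2u$. For
$k=0,1,2$, partition $\{1,\dots,u\}\times\Z_{3^b}$ into the sets
$\{(i,c+ki):1\le i\le u\}$. Let $W_k$ be a direct sum of copies of $W$, one
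with its rows on each part. Parts of different partitions share at most one
point. Hence the nonzero entries of $W_k^*W_{k'}$ lie in $\rho^2\Omega$, where
$\rho$ is the modulus of the nonzero entries of $W$. Now apply (O3) to the
matrix with blocks $\rho^{-2}W_k^*W_{k+1}$ in positions $(k,k+1)$, $k\in\Z_3$,
and zeros elsewhere.
\end{proof}

\section{A pattern with fixed points}

Put $G=\F_\ell\times\F_3$, and let $Z\subset\CC^G$ be the space of vectors with
sum zero.

\begin{lemma}\label{lem:frame}
There is a unitary matrix $P$ of level $\sqrt\ell$, with rows indexed by a
disjoint union $G\cup Y$, which has the following properties. One column is
constant on $G$ and zero on $Y$. The restrictions $f_j$ of the other columns to
$G$ are flat, and the matrix $(f_j^\tp f_k)$ has level $\ell$ and zero
diagonal. For $\ell=2$, the set $Y$ is empty.
\end{lemma}

\begin{proof}
For $\ell=2$, border the circulant with first column
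$(1,\omega,\omega^2,\omega^2,\omega)^\tp$ by a row and a column of ones. This
is the well-known Butson matrix of order $6$, whose columns are orthogonal. For
two nonconstant columns with relative shift $0$, $\pm1$ or $\pm2$, the sum of
the entrywise products is $0$, $-3\omega^2$ or $-3\omega$, respectively. Divide
the matrix by $\theta\sqrt2$.

For $\ell\ge5$ we use Bose's Steiner triple system~\cite{bose}. Its triples are
the translates of
\[
 B_0=\{0\}\times\F_3,\qquad
 B_a=\{(0,1),(a,0),(-a,0)\}\quad\bigl(1\le a\le(\ell-1)/2\bigr).
\]
Each element of $G\setminus B_0$ occurs exactly once as a difference within
some $B_a$ with $a\ge1$. Give the points of each $B_a$ the coefficients
$1,\omega,\omega^2$, divided by $\theta$ when $a=0$. Let $F_a$ be the matrix of
multiplication by this element of $\CC[G]$. Then
\[
 \sum_{a\ge0}\bigl(F_aF_a^*+\overline F_a\overline F_a^{\,*}\bigr)=3\ell I-J,
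\]
since the diagonal entries are $2+3(\ell-1)$ and the others are
$\omega+\omega^2$. Apply~\eqref{doubling} to the matrices $F_a,\overline F_a$,
and call the result $M$. All its blocks have zero row sums. With $\mathbf1$
the all-one vector of $\CC^G$, the matrix
\[
 P=\frac1{\theta\sqrt\ell}
 \begin{pmatrix}M&I\otimes\mathbf1\\ I\otimes\mathbf1^\tp&0\end{pmatrix}
\]
is therefore unitary. Identify its first $3\ell$ rows with $G$. The first
column of the border is the constant column. Every nonzero $f_j$ is an element
of $\ell^{-1/2}\Theta$ times a vector with entries $1,\omega,\omega^2$ on a
triple. For two such vectors, the sum of the entrywise products lies in
$\Omega\cup\{0\}$ if the triples differ and in $3\Omega\cup\{0\}$ if they
coincide. It is zero if the vectors are equal.
\end{proof}

The columns indexed by $j$ in Lemma~\ref{lem:frame} form an orthonormal basis
of $Z\oplus\CC^Y$.

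We now choose the fixed points. Put $D=2^\ell$. Let $a_1,\dots,a_\ell,b$ be
distinct coordinate functions on $\F_3^D$, and let $x_0,\dots,x_\ell$ be
pairwise independent linear forms on $\F_\ell^2$. Let $X_0$ be the disjoint
union of $3^h$ copies of $\F_\ell^2\times\F_3^D$, called \emph{layers}, where
$h$ is large. To each layer assign the set $\Sigma=\{1,\dots,\ell\}$ or, if
$\ell\ge5$, possibly $\Sigma=\{4,\dots,\ell\}$. Let $\tau$ be the sum of
$|\Sigma|$ over all layers. We arrange that
\begin{equation}\label{divisibility}
 2^{|Y|}\nu\mid\tau .
\end{equation}
For $\ell=2$ this holds because $\tau=2\cdot3^h$. For $\ell\ge5$ it is possible
because $\tau$ can be $3(3^{h-1}\ell-k)$ for any $0\le k\le3^h$.

On a layer, let $L_i$ be the $(0,1)$-matrix of pairs of points with equal
values of $x_i$. Define $\Lambda$ on $X_0$ layer by layer as
\[
 \ell^{-1}3^{-D}L_0\qquad\text{or}\qquad
 \ell^{-1}3^{-D}\bigl(L_0+L_1+\omega L_2+\omega^2L_3\bigr),
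\]
for the first and second choice of $\Sigma$, respectively. Two points that
agree in two of the $x_i$ agree in all. Thus $3^D\ell\Lambda$ is a symmetric
matrix over $\Omega\cup\{0\}$ with ones on the diagonal. The matrix
$\ell^{-1}3^{-D}L_i$ is the orthogonal projection onto the functions of $x_i$.
The constants and the $\ell+1$ spaces of zero-sum functions of one $x_i$ form
an orthogonal decomposition of the functions on $\F_\ell^2$. On each of them
$\Lambda$ acts as $0$ or a cube root of unity, and $0$ occurs exactly for
$i\in\Sigma$. Hence $\Lambda$ is unitary with cube $I$ on
$(\ker\Lambda)^\perp$.

On each layer, $\ker\Lambda$ is the orthogonal sum of the following spaces.
\begin{itemize}
\item[(I)] For $i\in\Sigma$, the space of functions $f(x_i,a_i)$ with $f\in Z$.
\item[(II)] For $i\in\Sigma$ and $c\in\F_\ell$, the space of functions
 $[x_i=c]\,\omega^{a_i}f(x_0,b)$ with $f\in Z$, and its complex conjugate.
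\item[(III)] The lines spanned by $[x_0=c][x_1=c']\,\omega^{\zeta}$, where
 $c,c'\in\F_\ell$ and $\zeta$ is a linear form on $\F_3^D$ other than $0$,
 $\pm a_i$ and $\pm a_i\pm b$ for $i\in\Sigma$.
\end{itemize}
To see this, expand in the characters $\omega^\zeta$ of $\F_3^D$, with
coefficients that are functions on $\F_\ell^2$. At $\zeta=0$, (I) supplies the
zero-sum functions of $x_i$ for $i\in\Sigma$. At $\zeta=\pm a_i$, (I) supplies
the functions of $x_i$, and (II) those with sum zero on every line $x_i=c$. At
$\zeta=\pm a_i\pm b$, (II) supplies all functions.

\begin{lemma}\label{lem:basis}
There is a finite set $X_1$ with a fixed-point-free involution $\sigma$, empty
when $\ell=2$, with the following property. Extend $\sigma$ by the identity on
$X_0$, and put $\beta(v,v')=\sum_xv(x)v'(\sigma x)$. Then
$\ker\Lambda\oplus\CC^{X_1}$ has an orthonormal basis $\mathcal B$ such that
\begin{enumerate}
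\item each $v\in\mathcal B$ has level $\ell$, is flat on $X_0$, and has no pair
 contained in its support;
\item the matrix $(\beta(v,v'))_{v,v'\in\mathcal B}$ has level $\ell$ and zero
 diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
We twice divide a collection of objects into batches of a given size, with the
members of each batch on distinct layers. Each layer carries a positive number
of objects, bounded independently of $h$. If the batch size divides the total
and $h$ is large, it suffices to list the objects layer by layer and deal them
cyclically to the batches.

The functions in (III) form $\ell^2(3^h(3^D-1)/2-3\tau)$ complex conjugate
couples. This number is divisible by $\nu$, because $2^\ell\mid3^D-1$. Take one
function from each couple, multiply it by $\theta^{-D}$, and form batches of
size $\nu$. If $T$ has the members of a batch as columns, then $T^*T=I$ and
$T^\tp T=0$. Put the columns of $TW_0^*W_1$ and of $\overline{TW_0^*W_2}$ into
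$\mathcal B$. They are flat of level $\ell$. The form $\beta$ vanishes within
each of these two sets, and its values between them are the entries of
$W_2^*W_1$. Their span is invariant under conjugation, so $\beta$ vanishes
between it and its orthogonal complement.

For each space in (I), take the isometry
$\iota f=\ell^{-1/2}\theta^{1-D}f(x_i,a_i)$ from $Z$ onto it. These $\tau$ maps
form the first list. For (II), divide the $\ell\tau$ isometries
$f\mapsto\theta^{1-D}[x_i=c]\,\omega^{a_i}f(x_0,b)$ into batches
$\eta_1,\dots,\eta_u$. Replace each batch by the maps $\sum_rW_{rs}\eta_r$,
$1\le s\le u$. These form the second list, and the maps with complex conjugate
matrices form the third. The images of all these isometries are mutually
orthogonal and span the spaces (I) and (II). Every vector $\iota f_j$ is flat
of level $\ell$. Moreover,
\begin{equation}\label{partners}
 \beta(\iota f,\iota'f')=\pm f^\tp f'
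\end{equation}
if $\iota=\iota'$ is in the first list, or if $\iota,\iota'$ are conjugate
members of the other two lists. In all other cases this value is zero.

By~\eqref{divisibility}, each list can be split into groups of size
$2^{|Y|+\ell-1}$. Index the maps in a group as $\iota_{z,s}$, with
$z\in\F_2^Y$ and $1\le s\le2^{\ell-1}$. For each group put into $X_1$ new points
$(y,z,r)$, where $y\in Y$, $z\in\F_2^Y$ and $1\le r\le2^{\ell-1}$. Set
$\sigma(y,z,r)=(y,z+e_y,r)$, where $e$ denotes a standard basis vector. Add to
$\mathcal B$ the vectors
\[
 v_{j,z,s}=\iota_{z,s}f_j+\sum_{y,r}P_{yj}V_{rs}\,e_{(y,z,r)} .
\]
For fixed $(z,s)$ they are the image of an orthonormal basis of
$Z\oplus\CC^Y$ under an isometry. Since $V$ is orthogonal, $\mathcal B$ is now
an orthonormal basis of $\ker\Lambda\oplus\CC^{X_1}$. Condition~1 holds because
$\sigma$ changes $z$.

The contribution of $X_1$ to $\beta(v_{j,z,s},v_{k,z',s'})$ is $P_{yj}P_{yk}$
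if the two vectors belong to the same group, $s'=s$ and $z'=z+e_y$. Otherwise
it is zero. It can thus be nonzero only for distinct maps in the same list, and
then $X_0$ contributes zero. Condition~2 follows from~\eqref{partners} and
Lemma~\ref{lem:frame}.
\end{proof}

\begin{lemma}\label{lem:fixed}
There is a pattern of type $(N,\varphi)$ with multiplier in $\ell\Theta$ such
that $N/\ell^2$ is a power of $3$, and $\varphi$ is even if $\ell=2$.
\end{lemma}

\begin{proof}
Form $X$ from $X_0\cup X_1$ by adding a pair $\{v^+,v^-\}$ for each
$v\in\mathcal B$. Define an $X\times X$ matrix $C$ by
\[
 C_{x,v^+}=C_{v^-,\sigma x}=v(x),\qquad
 C_{v^+,\tilde v^-}=\overline{\beta(v,\tilde v)}
 \qquad(x\in X_0\cup X_1,\ v,\tilde v\in\mathcal B),
\]
with all other entries zero. Put $v^\dagger(x)=\overline{v(\sigma x)}$. Since
$\ker\Lambda$ is invariant under conjugation, the vectors $v^\dagger$ form a
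second orthonormal basis of $\ker\Lambda\oplus\CC^{X_1}$. We have
\[
 Cv^\dagger=e_{v^-},\qquad
 Ce_{v^-}=\sum_{\tilde v}\langle v^\dagger,\tilde v\rangle e_{\tilde v^+},
 \qquad Ce_{v^+}=v .
\]
Thus $C$ vanishes on the image of $\Lambda$, and is unitary with cube $I$ on
its orthogonal complement in $\CC^X$. It satisfies (P2). By
Lemma~\ref{lem:basis}, it has level $\ell$, its blocks $o\times o$ are zero,
and each other block has at most one nonzero entry.

For each nonzero entry define $c(x,y)\in\Theta$ by
$\ell C_{xy}\in c(x,y)\Omega$. Each $v$ is flat on $X_0$, so $c$ remains well
defined when $X_0$ is contracted to one point. Lemma~\ref{lem:signs} gives
forms $A_x$ on $\F_3^d$, zero for $x\in X_0$, and a constant $\gamma_0$ with
$|3^D\gamma_0|<1$. After adding unused variables, choose a form $B$ on $\F_3^d$
with $\gamma(B)=3^D\gamma_0$. Extend $\Lambda$ by zeros, and let $U$ be the
matrix on $X\times\F_3^d$ with blocks
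\[
 C_{xy}T_{A_x-A_y}+\Lambda_{xy}T_B .
\]
It is conjugate to $C\otimes I+\Lambda\otimes T_B$ under
$\operatorname{diag}(T_{A_x})$, so it is unitary with cube $I$. Its nonzero
entries lie in $\ell^{-1}\gamma_0\Omega$, and its diagonal entries over $X_0$
equal $\ell^{-1}\gamma_0$. With $\sigma(x,s)=(\sigma x,s)$, the matrix
$\ell\gamma_0^{-1}U$ is therefore a pattern. It has $3^{D+h+d}\ell^2$ fixed
points. For $\ell=2$ it has $3^d|\mathcal B|=3^{d+h}(4\cdot3^D-2)$ pairs.
\end{proof}

\section{Products and the infinite families}

\begin{theorem}\label{thm:main}
For every integer $w\ge1$ there is $j_0(w)$ such that the following holds for
$n=3^jw$ with $j\ge j_0(w)$. The complete graph on $9n^2$ vertices is the
edge-disjoint union of one strongly regular graph with parameters $\PP_1(n)$
and two with parameters $\PP_0(n)$.
\end{theorem}

\begin{proof}
Fix a prime $\ell\ne3$, and take the patterns of Lemmas~\ref{lem:fixed}
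and~\ref{lem:free}. Kronecker products with copies of $H_\pm$ make their
multipliers equal to the same $\kappa\in\ell\Theta$. Their types are then
$(N,\varphi)$ and $(0,g)$, where $N/\ell^2$ and $g/2^{\ell-1}$ are powers of
$3$.

We may assume that $2^{\ell-1}\mid\varphi$. For $\ell=2$ this already holds.
For odd $\ell$, let $H$ be the first pattern. Applying (O3) to $H\otimes R$
gives a pattern with multiplier $\kappa$ and type $(0,3(N+2\varphi))$. The
number $3(N+2\varphi)$ is odd, so we can add copies of this pattern to $H$ by
(O1) until the number of pairs is divisible by $2^{\ell-1}$.

Theorem~\ref{thm:glue} now gives a complete pattern with multiplier in
$\ell\Theta$. After further products with $H_\pm$, the multiplier is
$3^{e_\ell}\ell$ for some $e_\ell\ge0$.

It suffices to treat $w=\ell_1\cdots\ell_r$ with primes $\ell_i\ne3$, not
necessarily distinct. Take the Kronecker product of the complete patterns for
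$\ell_1,\dots,\ell_r$, one copy of $H_+\otimes H_+$, and any number of copies
of $H_+\otimes H_-$. The last two have multipliers $-3$ and $3$. We obtain a
complete pattern with multiplier $-3\cdot3^jw$ for every
$j\ge j_0(w)=1+e_{\ell_1}+\dots+e_{\ell_r}$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

In particular, $j_0(w)=O(\log 2w)$ when the prime divisors of $w$ lie in a
fixed finite set. The three graphs form an amorphic association scheme: for the
final pattern $H$, the span of $I,J,H,\overline H$ is closed under
multiplication, and the union of two of the graphs is the complement of the
third.

\section{Pairwise non-isomorphic graphs}

We relabel one of three parts, as in~\cite{gol}. Isomorphisms are counted by
means of small distinguishing sets, as in Babai~\cite{babai}.

\begin{theorem}\label{thm:count}
There is an absolute constant $c$ with the following property. For every
$w\ge1$, each $\eps\in\{0,1\}$ and $n=3^jw$ with $j$ sufficiently large, there
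are at least $(n^2)!/n^{c\log n}$ pairwise non-isomorphic strongly regular
graphs with parameters $\PP_\eps(n)$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} gives a complete pattern $H$ with
multiplier $-n$ on a set $X$ of size $n^2$. For $\pi\in\operatorname{Sym}(X)$,
let $H^{(0)}$ be $H$ relabelled by $\pi$, and put $H^{(1)}=H^{(2)}=H$. Define a
symmetric matrix on $\F_3\times X\times\F_3$ by
\[
 H^\pi_{(i,x,s),(i',y,s')}=
 \begin{cases}
 H^{(i)}_{xy},&i=i',\\
 H_{xy}\,\omega^{(i-i')(s-s')},&i\ne i'.
 \end{cases}
\]
The Fourier transform in the last coordinate takes $H^\pi/3$ to
$H^{(0)}\oplus H\oplus H\oplus(R\otimes H)\oplus(R^{-1}\otimes H)$. Hence
$H^\pi$ is a complete pattern with multiplier $-3n$. Let $\Gamma^\pi$ and $B$
be the graphs of the entry $\omega^{1-\eps}$ in $H^\pi$ and $H$. Their
parameters are $\PP_\eps(n)$ and $\PP_\eps(n/3)$. There are
$(n^2)!/|\operatorname{Aut}B|$ distinct labelled graphs $\Gamma^\pi$.

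The neighbourhoods of two vertices of $\Gamma^\pi$ differ in at least
$2(k-\max\{\lambda,\mu\})=4n^2-O(n)$ vertices. At least $n^2-O(n)$ of these
have nonzero first coordinate. A random choice and a union bound give a set $S$
of $O(\log n)$ vertices with nonzero first coordinate such that no two vertices
have the same neighbours in $S$. Adjacency to $S$ does not depend on $\pi$. An
isomorphism from some $\Gamma^\pi$ to a given graph is therefore determined,
together with $\Gamma^\pi$, by its restriction to $S$. So an isomorphism class
contains at most $(9n^2)^{|S|}=n^{O(\log n)}$ of the labelled graphs. In $B$,
two neighbourhoods differ in at least $4n^2/9-O(n)$ vertices, and the same
argument gives $|\operatorname{Aut}B|\le n^{O(\log n)}$.
\end{proof}

\section{Graphs on 324 vertices}\label{sec:small}

For $w=2$ and $\eps=0$, a small change to the function used in~\cite{gol}
removes the threshold $j_0$. We know of no earlier construction for $j\ge1$.

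\begin{proposition}
A strongly regular graph with parameters $\PP_0(2\cdot3^j)$ exists for every
$j\ge0$. For $j=1$ the parameters are $(324,114,36,42)$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1 and Section~6]{gol}, graphs with parameters
$\PP_\eps(3^in)$ exist for all $i\ge0$ provided that there are a graph with
parameters $\PP_\eps(n/3)$ and an $\F_3$-valued function $f$ on an abelian
group of order $n^2$ with two properties. First, $f(z+d)-f(z)$ is
equidistributed for each $d\ne0$. Second, for each $d$ the values $0,1,2$ of
$f(z)+f(d-z)+f(-d)$ occur $(n^2-2n)/3$, $(n^2+n)/3$ and $(n^2+n)/3$ times.

Take $n=6$. A graph with parameters $\PP_0(2)=(36,14,4,6)$ exists~\cite{bvm}.
In \cite[Section~4]{gol} there is a function $p$ on $\F_2^2\times\F_3$ that has
the first property, and for which the multiplicities in the second are $4,2,6$.
Put $f(z,y)=p(z)+y^2$ with $y\in\F_3$. The first property persists, since
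$(y+e)^2-y^2$ is equidistributed for $e\ne0$. The expression
$y^2+(e-y)^2+e^2=2(y+e)^2$ takes the values $0,2,2$. The multiplicities for $f$
are thus $4+2\cdot2=8$, $2+2\cdot6=14$ and $6+2\cdot4=14$, as required.
\end{proof}

\section{An obstruction for other primes}

The general parameter set of negative Latin square type is
\begin{equation}\label{nl}
 \bigl(m^2,\ a(m+1),\ a^2+3a-m,\ a(a+1)\bigr).
\end{equation}
Theorem~\ref{thm:main} realises $a=m/3$ for $m=3^jw$ and large $j$. The
corresponding statement for $a=m/p$ and $m=p^jw$ fails for every prime
$p\equiv1\pmod4$, already when $w=1$.

\begin{proposition}
Suppose that every prime divisor of $m$ is congruent to $1$ modulo $4$. If a
strongly regular graph with parameters~\eqref{nl} exists, then $a$ is even.
\end{proposition}

\begin{proof}
Let $A$ be the adjacency matrix. Its eigenvalue $a-m$ has multiplicity
$k=a(m+1)$, and the orthogonal projection onto the eigenspace is
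$E=(aI-A)/m+aJ/m^2$. Let $L$ be the lattice of integer vectors in this
eigenspace. It is a primitive sublattice of $\Z^{m^2}$, so its dual is
$L^*=E\Z^{m^2}$ and $m^2L^*\subseteq L$. Thus every prime divisor of
$\det L=|L^*/L|$ divides $m$, and $\det L\equiv1\pmod4$.

Vectors of $L$ have coordinate sum zero, so $L$ is even. Over the $2$-adic
integers, an even lattice of odd determinant is an orthogonal sum of planes
whose Gram matrices have even diagonal and odd off-diagonal entries. Each plane
has determinant $-1$ modulo $4$. Hence $k/2$ is even. Since $(m+1)/2$ is odd,
$a$ is even.
\end{proof}

For example, no strongly regular graph has parameters $(169,42,5,12)$,
$(169,70,27,30)$ or $(625,130,15,30)$.

\end{document}
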